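\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Argmin}{Argmin}

\title{Optimal Error Decay in Quantized Compressed Sensing\\ with Every Bounded RIP Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When a $K$-sparse signal in $\R^N$ is recovered from $M$ scalar quantized measurements, the error can decay at best like $1/M$. This rate is known to be attainable with sub-Gaussian matrices. For general matrices with the restricted isometry property (RIP), such as partial Fourier matrices, the known rate is $M^{-1/2}$. We prove that for every RIP matrix with bounded entries, and dithered quantization of step $\Delta$, consistent $\ell_1$-minimization recovers each sparse signal with error $O(\Delta K\log(eN/K)/M)$. No decoder does better, for any of these matrices. The theorem allows non-uniform quantizers, compressible signals and noise, and it gives the exact order of the error for every unit-norm tight frame. With $B\geq1$ bits per measurement, a logarithmic compander yields the error $O(2^{-B}K\log(2K)\log(eN/K)/M)$. For Walsh--Hadamard measurements this is optimal, up to a constant, among all monotone scalar quantizers and all decoders. Finally, we ask that one draw of the dither serve all sparse signals. Partial random circulant matrices then keep the rate $2^{-B}K/M$ up to logarithms. Walsh--Hadamard matrices do not: their optimal one-bit error becomes $\min\{(K/M)^{1/3},K^2/M\}$ up to logarithms, over all choices of thresholds.
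\end{abstract}

\section{Introduction}

\subsection{Problem statement}

In Quantized Compressed Sensing (QCS), a signal $\bs x\in\R^N$ is observed only through the quantization bins that contain the entries of $\bs\Phi\bs x\in\R^M$. If quantization is treated as noise of bounded energy, the resulting error bound is of the order of a bin width, however large $M$ is. Jacques, Hammond and Fadili \cite{JHF} showed how to profit from additional measurements when the quantizer is a compander. For Gaussian matrices, their weighted $\ell_p$ decoder improves the bound by a factor $\sqrt{p+1}$ once $M$ is of order $(K\log N/K)^{p/2}$. As $p\to\infty$ their constraint becomes \emph{consistency}: the estimate must reproduce the observed bins. Their motivation came from frame theory, where consistent estimates can have an error of order $1/M$, the fastest decay possible \cite{GVT}.

For Gaussian and sub-Gaussian matrices, the rate $K/M$ has since been reached up to logarithms \cite{JLBB,J16,MM,CY}. In applications, however, the matrix is usually imposed by the device and is highly structured. Without quantization this causes no difficulty, because one deterministic hypothesis, the restricted isometry property (RIP), gives optimal guarantees. Quantization with structured matrices was listed as an open problem in the survey \cite{BJKS}. Xu and Jacques \cite{XJ} obtained the rate $M^{-1/2}$ for RIP matrices with a dithered quantizer, and asked whether another algorithm can do better in that generality. We answer this question and determine the optimal error.

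\subsection{Contributions}

Our decoder is the linear program that minimizes the $\ell_1$-norm over the consistent vectors. The matrix is deterministic, and only the dither is random. Let $\bar\Delta$ be the root mean square of the bin widths met by the measurements. For every RIP matrix with bounded entries, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:intro}
\|\bs x^*-\bs x\|\ \leq\ \frac{\|\bs x-\bs x_K\|_1}{\sqrt K}\ +\ C\,\bar\Delta\,\frac{K\log(eN/K)}{M}
\end{equation}
with probability at least $0.95$. (Saturating quantizers require a polylogarithmic amount of oversampling.) Thus consistency divides the classical bound $\bar\Delta$ by the whole oversampling factor. The extra logarithms that some structured matrices need in order to have the RIP do not appear in the error. We complete this result in four directions.

\begin{enumerate}
\item For the dithered uniform quantizer, \eqref{eq:intro} is optimal up to a constant for each of these matrices (Theorem~\ref{thm:lower}(a)).
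\item For every unit-norm tight frame of $M$ vectors in $\R^N$, consistent reconstruction has mean square error $O(\Delta^2N^3/M^2)$, which is optimal (Corollary~\ref{cor:frames}). This is a dithered form of the decay conjectured in \cite{GVT}.
\item With $L=2^B$ levels, one logarithmic compander gives the error $O(K\log(2K)\log(eN/K)/(LM))$ for all these matrices, down to $B=1$ (Corollary~\ref{cor:log}). For Walsh--Hadamard matrices no choice of thresholds improves on this, and a uniform quantizer loses a factor of order $\sqrt K/\log K$ (Theorem~\ref{thm:lower}(b) and Remark~\ref{rem:unif}).
\item The guarantees above hold for each signal, which may depend on $\bs\Phi$ but not on the dither. For all sparse signals at once, we prove the rate $K/(LM)$ up to logarithms for partial random circulant matrices (Corollary~\ref{cor:circ}). We also show that no such statement can follow from the RIP and bounded entries alone (Theorem~\ref{thm:alllower}).
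\end{enumerate}

\subsection{Relation to prior work}

The decoder is not new. It is the case $p=\infty$ of the programs of \cite{JHF}. For matrices with independent rows it was analyzed in \cite{DLR}, with an error of the order of the bin width, and in \cite{CoBP}, with the decay $M^{-1/4}$. Tractable decoders with error $K/M$ up to logarithms were obtained by Matsumoto and Mazumdar \cite{MM} and by Chen and Yuan \cite{CY}, for Gaussian or sub-Gaussian rows. Instance optimality and lower bounds for approximately sparse signals are studied in \cite{CM,CMY}. For circulant matrices, the first one-bit guarantees are in \cite{DJR}. Dirksen and Mendelson \cite{DM} proved the uniform rate $\sqrt{K/M}$ up to logarithms; their decoder also tolerates strong noise and bit flips, a regime we do not address. Noise-shaping quantizers give faster decay with structured matrices \cite{HS}, but they are not memoryless. For frames, the mean square error $O(M^{-2})$ was known for special Fourier frames \cite{GVT} and for frames with independent random vectors \cite{RG,PW}. Powell and Whitehouse \cite{PW} found the factor $N^3$ for vectors drawn uniformly from the sphere.

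Our main proof encodes a vector by the mistakes of an online predictor. The predictor is the $p$-norm algorithm \cite{GLS,Gen}, and the encoding goes back to \cite{BPS}. Burstein, Iosevich and Krause \cite{BIK} recently used such records to prove the RIP for subsampled Fourier matrices. Lemma~\ref{lem:scale} follows their scheme: one weighted budget for all corrections, processing from large to small amplitudes, and counting on the symmetric difference of two samples. What we add is the link with quantization. The measurements lying close to a threshold form a one-sided random sample of the rows, and the density of this sample grows with the amplitude being tested. This growth makes the contributions of all amplitudes summable without a logarithmic loss. Our treatment of circulant matrices uses a variant of the growth property of \cite{DM}.

\subsection{Paper organization}

Section~\ref{sec:model} describes the quantizers, the decoder and the matrices. Section~\ref{sec:general} bounds the size of a quantization cell and deduces the main theorem. Section~\ref{sec:rates} specializes it and gives matching lower bounds. Section~\ref{sec:all} treats uniform recovery. The longer proofs are in the appendices.

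\subsection{Notation}

We write $\|\cdot\|=\|\cdot\|_2$ and $[M]=\{1,\dots,M\}$. The rows of $\bs\Phi\in\R^{M\times N}$ are $\bs\varphi_1,\dots,\bs\varphi_M$. For $1\leq K\leq N$, $\Sigma_K$ is the set of $K$-sparse vectors, $\bs x_K$ is a best $K$-term approximation of $\bs x$, and $e_0(K)=K^{-1/2}\|\bs x-\bs x_K\|_1$. We set
$$
\cl C_K=\{\bs h:\|\bs h\|_1\leq4\sqrt K\|\bs h\|\},\qquad
\cl X_K=\{\bs x:\|\bs x\|\leq1,\ \|\bs x\|_1\leq\sqrt K\}.
$$
Logarithms are natural. The letters $C,c$ denote positive absolute constants that may change from line to line.

\section{Dithered Non-Uniform Quantization in Compressed Sensing}\label{sec:model}

\subsection{Quantizers, Companders and Resolution}

A \emph{quantizer} is a non-decreasing map $\cl Q:\R\to\mathbb Z$. Its bins are intervals, and its jump points are its \emph{thresholds}. We observe
\begin{equation}\label{eq:model}
y_i=\cl Q_i(z_i),\qquad \bs z=\bs\Phi\bs x+\bs n,\qquad\|\bs n\|\leq\nu\sqrt M,
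\end{equation}
where $\cl Q_1,\dots,\cl Q_M$ are independent random quantizers known to the decoder. Except in Section~\ref{sec:all}, $\bs x$ and $\bs n$ are fixed before the quantizers are drawn. The \emph{cell} $\cl R(\bs y)$ is the closure of the box $\prod_i\cl Q_i^{-1}(y_i)$.

\begin{definition}\label{def:res}
Let $\bs\Delta\in(0,\infty)^M$ and $0<p_0\leq1$. The quantizers have \emph{resolution} $(\bs\Delta,p_0)$ at $\bs z$ if, for every $i$, both signs and all $0<\theta\leq p_0$,
$$
\Pb\big(\cl Q_i(z_i\pm\theta\Delta_i)\neq\cl Q_i(z_i)\big)\ \geq\ \theta .
$$
We put $\bar\Delta=\|\bs\Delta\|/\sqrt M$. We also put $\chi=0$ if $p_0=1$, and $\chi=p_0^{-1}\log^3(2M)$ otherwise.
\end{definition}

Thus $\Delta_i$ is a local bin width, and $p_0<1$ allows unbounded bins. Let $\xi_i$ be independent and uniform on $[0,1)$. The \emph{dithered uniform quantizer} $\cl Q_i(z)=\lfloor z/\Delta+\xi_i\rfloor$ has $\Delta_i=\Delta$ and $p_0=1$ at every point. Given a non-decreasing compressor $\cl G:\R\to[0,1]$ and $L\geq2$, the \emph{dithered compander}
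$$
\cl Q_i(z)=\lfloor(L-1)\cl G(z)+\xi_i\rfloor
$$
has at most $L$ levels and satisfies
\begin{equation}\label{eq:sep}
\Pb\big(\cl Q_i(z)\neq\cl Q_i(z')\big)=\min\{1,(L-1)|\cl G(z)-\cl G(z')|\}.
\end{equation}
For $L=2$ it compares $z$ with one random threshold.

Some variation of the thresholds is unavoidable. If $\bs\Phi$ has entries $\pm1$ and all the quantizers are equal, then further rows give no further information on the amplitude of a $1$-sparse signal.

\subsection{Consistent Basis Pursuit and Sensing Matrices}

We study the convex program
\begin{equation}\label{eq:cobp}
\bs x^*\in\Argmin_{\bs v\in\R^N}\|\bs v\|_1\quad\text{s.t.}\quad\dist\big(\bs\Phi\bs v,\cl R(\bs y)\big)\leq\nu\sqrt M.\tag{CoBP}
\end{equation}
It does not use $K$, and it is a linear program when $\nu=0$.

\begin{definition}\label{def:mat}
Let $q=2\log(eN/K)$. The matrix $\bs\Phi$ is \emph{$(K,\kappa,\mu)$-regular} if
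$$
\|\bs\Phi\bs h\|\geq\kappa\sqrt M\|\bs h\|\quad(\bs h\in\cl C_K),\qquad\qquad
\|\bs\varphi_i\|_q\leq\mu N^{1/q}\quad(i\in[M]).
$$
It is a \emph{bounded RIP matrix} for the sparsity $K$ if $|\Phi_{ij}|\leq2$ and
$\frac12\|\bs h\|^2\leq\frac1M\|\bs\Phi\bs h\|^2\leq\frac32\|\bs h\|^2$ for all $400K$-sparse $\bs h$.
\end{definition}

A bounded RIP matrix is $(K,\frac14,2)$-regular and satisfies
\begin{equation}\label{eq:upper}
\|\bs\Phi\bs x\|\leq2\sqrt M,\qquad\|\bs\Phi\bs x\|_\infty\leq2\sqrt K\qquad(\bs x\in\cl X_K).
\end{equation}
To see this, sort the entries of a vector $\bs h$ by decreasing magnitude and cut them into blocks of size $400K$. The $\ell_2$-norms of all blocks but the first sum to at most $\|\bs h\|_1/(20\sqrt K)$. This gives \eqref{eq:upper}, and it gives $\kappa\geq\frac45\sqrt{1/2}-\frac15\sqrt{3/2}>\frac14$.

With high probability, $M\geq CK\log^4N$ random rows of a Hadamard or cosine matrix form a bounded RIP matrix \cite{RV}; see \cite{BIK} for a sharper count. The same holds for the Fourier matrix, whose real and imaginary parts we treat as separate rows, and for partial circulant matrices generated by random signs \cite{KMR}. We call $\bs\Phi$ a \emph{Walsh matrix} if $N$ is a power of two and each row of $\bs\Phi$ is a row of the $N\times N$ Walsh--Hadamard matrix with entries $\pm1$.

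\section{The Size of a Quantization Cell and General Reconstruction Guarantees}\label{sec:general}

\subsection{Prediction Budgets}

We measure the complexity of a subset of $\R^M$ by the cost of predicting its elements one coordinate at a time.

\begin{definition}\label{def:budget}
A set $\cl U\subset\R^M$ has \emph{budget} $D$ if the following holds. For every list of distinct indices $i_1,\dots,i_n$ and all tolerances $\gamma_1,\dots,\gamma_n>0$, there are functions $f_k:\{-1,0,1\}^{k-1}\to\R$ such that each $\bs u\in\cl U$ has a \emph{record} $\omega\in\{-1,0,1\}^n$ with
$$
\sum_k\gamma_k^2|\omega_k|\leq D,\qquad\qquad|u_{i_k}-f_k(\omega_1,\dots,\omega_{k-1})|\leq\gamma_k\quad\text{whenever }\omega_k=0 .
$$
\end{definition}

\begin{lemma}[\bf Budget of a Linear Image]\label{lem:budget}
Let $2\leq q<\infty$, $1/q+1/q'=1$ and $\|\bs\varphi_i\|_q\leq A$ for all $i$. The set $\{\bs\Phi\bs h+\bs e:\|\bs h\|_{q'}\leq\rho,\ \|\bs e\|\leq\epsilon\}$ has budget $2qA^2\rho^2+4\epsilon^2$.
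\end{lemma}
\begin{proof}
The function $\Psi=\frac12\|\cdot\|_q^2$ obeys the smoothness inequality \cite{BCL,Gen}
$$
\Psi(\bs v+\bs a)\leq\Psi(\bs v)+\scp{\nabla\Psi(\bs v)}{\bs a}+\tfrac{q-1}2\|\bs a\|_q^2 .
$$
Put $\beta=qA^2$, $\bs v_k=\beta^{-1}\sum_{l\leq k}\omega_l\gamma_l\bs\varphi_{i_l}$ and $f_k=\scp{\nabla\Psi(\bs v_{k-1})}{\bs\varphi_{i_k}}$. For $\bs u=\bs\Phi\bs h+\bs e$, define the record recursively: $\omega_k=0$ if $|u_{i_k}-f_k|\leq\gamma_k$, and $\omega_k=\sign(u_{i_k}-f_k)$ otherwise.

The potential $P_k=\Psi(\bs v_k)-\scp{\bs v_k}{\bs h}$ starts at $0$ and is at least $-\rho^2/2$. It changes only when $\omega_k\neq0$, and then
$$
\beta(P_k-P_{k-1})\leq\gamma_k\omega_k\big(f_k-\scp{\bs\varphi_{i_k}}{\bs h}\big)+\tfrac12\gamma_k^2\leq-\tfrac12\gamma_k^2+\gamma_k|e_{i_k}|.
$$
Hence $X=\sum_k\gamma_k^2|\omega_k|$ satisfies $X\leq\beta\rho^2+2\epsilon\sqrt X\leq\beta\rho^2+X/2+2\epsilon^2$.
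\end{proof}

\subsection{Intersecting a Cell with a Set of Small Budget}

The next lemma, proved in Appendix~\ref{app:scale}, says that a vector of small budget which passes a random sample of one-sided tests can exceed the tolerances only rarely.

\begin{lemma}[\bf One-Sided Sampling]\label{lem:scale}
Let $\cl U\subset[-b,b]^M$ have budget $D$, with $b>0$. Let $\gamma_1,\dots,\gamma_M>0$ and $t\geq1$, and put $E=D+b^2t$ and $\Gamma=\sum_i\min(\gamma_i,b)^2$. Let $\delta_i\in\{0,1\}$ be independent with $\Pb(\delta_i=1)\geq p>0$. With probability at least $1-4e^{-t}$, every $\bs u\in\cl U$ such that $u_i\leq\gamma_i$ whenever $\delta_i=1$ satisfies
$$
\sum_{i:\,u_i>3\gamma_i}\gamma_i^2\ \leq\ \frac{CE}{p}\log\Big(2+\frac{p\Gamma}{E}\Big).
$$
\end{lemma}

A dithered quantizer performs such tests at all scales, with $p$ proportional to the scale. This gives our basic inequality, which involves no isometry assumption.

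\begin{proposition}[\bf Size of a Cell]\label{prop:cell}
Let the quantizers have resolution $(\bs\Delta,p_0)$ at $\bs z$, and let $\cl U,b,D,t,E$ be as in Lemma~\ref{lem:scale}. With probability at least $1-18e^{-t}$, every $\bs u\in\cl U$ with $\bs z+\bs u\in\cl R(\bs y)$ satisfies
$$
\|\bs u\|^2\ \leq\ C\,(E\,\|\bs\Delta\|)^{2/3}+C\chi E .
$$
\end{proposition}
\begin{proof}
We bound the energy of the positive coordinates of $\bs u$. The negative ones are handled in the same way, using $-\cl U$ and the other sign in Definition~\ref{def:res}.

For $\theta\leq p_0$, let $\delta_i(\theta)$ indicate the event $\cl Q_i(z_i+\theta\Delta_i)\neq\cl Q_i(z_i)$. It has probability at least $\theta$. By monotonicity of $\cl Q_i$, it forces $u_i\leq\theta\Delta_i$.

Put $\theta_0=(E/\|\bs\Delta\|^2)^{1/3}$ and $\theta_j=2^j\theta_0$, so that
$$
\theta_0^2\|\bs\Delta\|^2=E/\theta_0=(E\|\bs\Delta\|)^{2/3}.
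$$
The coordinates with $0<u_i\leq3\theta_0\Delta_i$ contribute at most $9E/\theta_0$. For each $j\geq0$ with $\theta_j\leq p_0$, apply Lemma~\ref{lem:scale} to $\delta_i(\theta_j)$, with $\gamma_i=\theta_j\Delta_i$, $p=\theta_j$, and $t+j$ in place of $t$. This replaces $E$ by a number in $[E,(1+j)E]$, and $p\Gamma\leq8^jE$. Therefore
$$
\sum_{i:\ 3\theta_j\Delta_i<u_i\leq6\theta_j\Delta_i}u_i^2\ \leq\ C(1+j)^2\,2^{-j}\,\frac E{\theta_0}.
$$
These bounds sum to at most $CE/\theta_0$.

Every remaining positive coordinate satisfies $u_i>3p_0\Delta_i$. If $p_0=1$, there is almost surely no such coordinate. Otherwise let $J=\lceil\log_2(2M)\rceil$. For $1\leq j\leq J$, apply the lemma to $\delta_i(p_0)$, with $\gamma_i=\max(2^{-j}b,p_0\Delta_i)$, $p=p_0$, and $t+j$ in place of $t$. Here $\Gamma\leq Mb^2\leq ME$. A remaining coordinate with $3\cdot2^{-j}b<u_i\leq6\cdot2^{-j}b$ satisfies $3\gamma_i<u_i\leq6\gamma_i$. These coordinates thus contribute at most $C(1+j)E\log(2+M)/p_0$. The coordinates with $0<u_i\leq3\cdot2^{-J}b$ contribute at most $9b^2\leq9E$. The total is at most $C\chi E$.

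Counting both signs, the failure probability is at most $8e^{-t}\big(\sum_{j\geq0}e^{-j}+\sum_{j\geq1}e^{-j}\big)\leq18e^{-t}$.
\end{proof}

\subsection{Stability of Consistent Basis Pursuit}

\begin{theorem}\label{thm:main}
Let $\bs\Phi$ be $(K,\kappa,\mu)$-regular. Let $\bs x\in\R^N$ be observed through \eqref{eq:model}, by quantizers of resolution $(\bs\Delta,p_0)$ at $\bs z$. For $t\geq1$, put
$$
M_*=\mu^2\kappa^{-2}K\big(\log(eN/K)+t\big),
$$
and assume $M\geq C\chi M_*$, which is no restriction if $p_0=1$. With probability at least $1-18e^{-t}$, every solution of \eqref{eq:cobp} satisfies
\begin{equation}\label{eq:main}
\|\bs x^*-\bs x\|\ \leq\ e_0(K)+\frac C\kappa\Big[\bar\Delta\,\frac{M_*}{M}+(t\bar\Delta\nu^2)^{1/3}+\sqrt{1+\chi t}\ \nu\Big].
\end{equation}
If $K=N$, this holds for every feasible point of \eqref{eq:cobp}.
\end{theorem}
\begin{proof}
Let $r$ be $C_1/\kappa$ times the bracket in \eqref{eq:main}, where $C_1$ will be a large constant. Consider the deterministic set
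$$
\cl U=\{\bs\Phi\bs h+\bs e:\ \bs h\in\cl C_K,\ \|\bs h\|\leq r,\ \|\bs e\|\leq2\nu\sqrt M\}.
$$
For these $\bs h$, H\"older's inequality gives $\|\bs h\|_{q'}\leq\|\bs h\|_1^{1-2/q}\|\bs h\|^{2/q}\leq\rho:=4K^{1/2-1/q}r$. With $A=\mu N^{1/q}$, the bound $(N/K)^{1/q}\leq\sqrt e$ gives $A\rho\leq7\mu\sqrt Kr$. We may take $b=A\rho+2\nu\sqrt M$, and Lemma~\ref{lem:budget} yields
\begin{equation}\label{eq:E}
E\leq C(\kappa^2r^2M_*+t\nu^2M).
\end{equation}

We work on the event of Proposition~\ref{prop:cell}. Suppose that $\bs h^*=\bs x^*-\bs x$ has $\|\bs h^*\|>\max(e_0(K),r)$. Since $\bs x$ is feasible, $\|\bs x^*\|_1\leq\|\bs x\|_1$. Splitting over the support of $\bs x_K$ and its complement gives
$$
\|\bs h^*\|_1\leq2\sqrt K\|\bs h^*\|+2\sqrt Ke_0(K).
$$
So $\bs h^*\in\cl C_K$. For $K=N$ this is true without minimality.

Choose $\bs w\in\cl R(\bs y)$ within distance $\nu\sqrt M$ of $\bs\Phi\bs x^*$, and put $\bs u=(r/\|\bs h^*\|)(\bs w-\bs z)$. The cell is convex and contains $\bs z$, so it contains $\bs z+\bs u$. Moreover $\bs u=\bs\Phi\bs h+\bs e$ with $\bs h\in\cl C_K$, $\|\bs h\|=r$ and $\|\bs e\|\leq2\nu\sqrt M$. Regularity, Proposition~\ref{prop:cell} and \eqref{eq:E} give
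$$
\kappa r\leq\frac{\|\bs u\|}{\sqrt M}+2\nu
\leq C\Big[\Big(\kappa^2r^2\,\frac{\bar\Delta M_*}{M}\Big)^{1/3}+(t\bar\Delta\nu^2)^{1/3}+\kappa r\sqrt{\frac{\chi M_*}M}+\sqrt{1+\chi t}\ \nu\Big].
$$
The right side is at most $C\kappa r\big(C_1^{-1/3}+C_1^{-1}+\sqrt{\chi M_*/M}\big)$, with $C$ independent of $C_1$. If $C_1$ and the constant in the assumption on $M$ are large, this is less than $\kappa r$, a contradiction.
\end{proof}

\section{Dequantizing at the Optimal Rate}\label{sec:rates}

From now on $\nu=0$.

\subsection{Uniform Quantization and Tight Frames}

With $p_0=1$ and $\bar\Delta=\Delta$, Theorem~\ref{thm:main} gives the answer to the question of \cite{XJ}.

\begin{corollary}[\bf Bounded RIP Matrices]\label{cor:unif}
Let $\bs\Phi$ be a bounded RIP matrix, used with the dithered uniform quantizer of step $\Delta$. For each $\bs x\in\R^N$ and $t\geq1$, with probability at least $1-18e^{-t}$,
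$$
\|\bs x^*-\bs x\|\leq e_0(K)+C\Delta\,\frac{K(\log(eN/K)+t)}M .
$$
\end{corollary}

\begin{corollary}[\bf Tight Frames]\label{cor:frames}
Let $\bs f_1,\dots,\bs f_M$ be any unit-norm tight frame of $\R^N$. Apply the dithered uniform quantizer of step $\Delta$ to the coefficients $\scp{\bs f_i}{\bs x}$. Then, with the supremum taken over all consistent $\bs x'$,
$$
\E\sup_{\bs x'}\|\bs x'-\bs x\|^2\leq C\Delta^2N^3/M^2 .
$$
\end{corollary}
\begin{proof}
The matrix with rows $\sqrt N\bs f_i$ is $(N,1,1)$-regular, and in this scaling the step is $\sqrt N\Delta$. Apply Theorem~\ref{thm:main} with $K=N$ and integrate the tail.
\end{proof}

\subsection{A Compander for All Bounded RIP Matrices}

The measurements of a sparse unit vector by a structured matrix need not look Gaussian. Their energy can sit at any amplitude between $1$ and $\sqrt K$. This suggests spending equally many thresholds on each octave, as the classical logarithmic compressor does \cite{GN}. We take
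\begin{equation}\label{eq:G}
\cl G(z)=\frac12+\frac{\sign z}{2\Lambda}\log\big(1+\min(|z|,6\sqrt K)\big),\qquad\Lambda=\log(1+6\sqrt K).
\end{equation}

\begin{corollary}[\bf Finite Bit Budget]\label{cor:log}
Let $\bs\Phi$ be a bounded RIP matrix, used with the dithered compander \eqref{eq:G} with $L\geq2$ levels. Let $t\geq1$. If $L<1+4\Lambda$, assume that
\begin{equation}\label{eq:Mcond}
M\geq CK\log(2K)\big(\log(eN/K)+t\big)\log^3(2M).
\end{equation}
For each $\bs x\in\cl X_K$, with probability at least $1-18e^{-t}$,
$$
\|\bs x^*-\bs x\|\leq e_0(K)+C\,\frac{K\log(2K)\,(\log(eN/K)+t)}{LM}.
$$
\end{corollary}
\begin{proof}
By \eqref{eq:upper}, the interval of radius $1+|z_i|$ around $z_i$ lies in $[-5\sqrt K,5\sqrt K]$. On this interval $\cl G'\geq1/(4\Lambda(1+|z_i|))$. Put $\lambda=(L-1)/(4\Lambda)$. By \eqref{eq:sep}, the quantizers have resolution $\Delta_i=(1+|z_i|)/\lambda$ and $p_0=\min(1,\lambda)$. By \eqref{eq:upper} again, $\bar\Delta\leq3/\lambda$. Apply Theorem~\ref{thm:main}.
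\end{proof}

\subsection{Matching Lower Bounds}

The following theorem is proved in Appendix~\ref{app:lower}. A decoder is any measurable function $\hat{\bs x}$ of $\bs y$, $\bs\Phi$ and the quantizers.

\begin{theorem}\label{thm:lower}
In each of the following situations, and for every decoder, there is $\bs x\in\Sigma_K$ such that $\|\hat{\bs x}-\bs x\|\geq r/6$ with probability at least $1/16$.
\begin{enumerate}
\item[(a)] The matrix $\bs\Phi\neq0$ is arbitrary, the quantizer is the dithered uniform one, and
$$
0<r\leq c\,\Delta\,\frac{K\log(eN/K)}{\bar\mu M},\qquad\text{where}\quad\bar\mu=\frac1M\sum_i\frac{\|\bs\varphi_i\|}{\sqrt N}.
$$
Here one can take $\|\bs x\|=r$.
\item[(b)] The matrix is a Walsh matrix and $K\geq2$. The $\cl Q_i$ are arbitrary quantizers with at most $L$ levels, with any joint distribution, and
$$
r=c\,\min\Big\{\frac1{\log^2K},\ \frac{K\log K\,\log(eN/K)}{LM}\Big\}.
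$$
Here one can take $\|\bs x\|\leq1$.
\end{enumerate}
\end{theorem}

For $t=6$, our upper bounds fail with probability less than $0.05<1/16$. Since $\bar\mu\leq\mu$, part (a) shows that Corollaries~\ref{cor:unif} and~\ref{cor:frames} are sharp for every matrix to which they apply. Under \eqref{eq:Mcond}, the minimum in (b) is its second term. For a Walsh matrix with the RIP, the best error achievable with $B$ bits per measurement is then of the exact order
$$
2^{-B}\,\frac{K\log K\,\log(eN/K)}{M}.
$$

\begin{remark}
A bound on the rows is needed. Take a $\pm1$ RIP matrix with $m$ rows, where $m$ is of order $K\log(eN/K)$. Multiply it by $\sqrt{M/m}$ and append $M-m$ zero rows. The RIP is preserved and $\bar\mu=\sqrt{m/M}$. By (a), no decoder beats $c\Delta\sqrt{m/M}$.
\end{remark}

\begin{remark}\label{rem:unif}
Non-uniform quantization is needed too. Let $\bs\Phi$ be a Walsh matrix and $s\in(K/2,K]$ a power of two. By Lemma~\ref{lem:comb} below, some $s$-sparse unit vector has all its measurements in $\{0,\sqrt s\}$. To distinguish its multiples by $\alpha\in[\frac12,1]$, a centered uniform quantizer with $L$ levels must have a step of at least $c\sqrt K/L$. Saturation only discards information. So, by (a), the error of this quantizer with dither is at least $c\min\{1,K^{3/2}\log(eN/K)/(LM)\}$.
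\end{remark}

\section{Dequantizing All Sparse Signals with One Dither}\label{sec:all}

We now let the signal depend on the dither. The error then depends on how evenly $\bs\Phi$ spreads sparse vectors. For $\tau\geq1$, we call $\bs\Phi$ \emph{$\tau$-spread} if
$$
\sum_i\min(|(\bs\Phi\bs h)_i|,\tau)^2\geq M/64\qquad\text{for all }\bs h\in\cl C_K\text{ with }\|\bs h\|=1 .
$$
Every bounded RIP matrix is $8\sqrt K$-spread, because $\|\bs\Phi\bs h\|_\infty\leq2\|\bs h\|_1$. The next two results are proved in Appendices~\ref{app:all} and~\ref{app:circ}.

\begin{theorem}\label{thm:all}
Let $\bs\Phi$ be a $\tau$-spread bounded RIP matrix, used with the dithered compander \eqref{eq:G} with $L\geq2$ levels. Put $\Xi=\log(eLMN)$ and assume $\varepsilon:=C\,\Xi^5K/(LM)\leq1$. With probability at least $1-1/N$, for all $\bs x\in\Sigma_K$ with $\|\bs x\|\leq1$, every solution of \eqref{eq:cobp} satisfies
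$$
\|\bs x^*-\bs x\|\leq\min\{\tau^2\varepsilon,\ \varepsilon^{1/3}\}.
$$
\end{theorem}

\begin{corollary}[\bf Partial Circulant Matrices]\label{cor:circ}
Let $\bs\Phi$ consist of any $M\geq CK\log^4(2N)$ prescribed distinct rows of the $N\times N$ circulant matrix generated by independent random signs. Use the same compander, and assume $\varepsilon\leq1$. With probability at least $1-3/N$, for all $\bs x\in\Sigma_K$ with $\|\bs x\|\leq1$,
$$
\|\bs x^*-\bs x\|\leq C\,\Xi^9\,\frac K{LM}.
$$
\end{corollary}

For a general bounded RIP matrix and $L=2$, Theorem~\ref{thm:all} gives only $\min\{(K/M)^{1/3},K^2/M\}$ up to logarithms. Appendix~\ref{app:alllower} shows that this is the true rate for Walsh matrices.

\begin{theorem}\label{thm:alllower}
Let $\bs\Phi$ be a Walsh matrix with distinct rows, let $K\geq2$, and let $\cl Q_1,\dots,\cl Q_M$ be any quantizers with two levels. There are $\bs x,\bs x'\in\Sigma_K$ of norm at most $1$ which have the same quantized measurements and satisfy
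$$
\|\bs x-\bs x'\|\geq c\,\min\Big\{1,\ \Big(\frac KM\Big)^{1/3},\ \frac{K^2}{M\log(4M)}\Big\}.
$$
\end{theorem}

Up to logarithms, an accuracy $r\in[K^{-1/2},c]$ thus costs $K/r$ one-bit Walsh measurements for each signal, and $K/r^3$ for all signals. With Gaussian matrices, $K/r$ measurements suffice for both tasks \cite{JLBB}.

\section{Conclusion}

The decay $1/M$ does not require a random sensing matrix. Bounded entries, the RIP and a dither are enough, and a linear program then has the optimal error for each signal. Under a finite bit budget, the logarithmic compander is optimal in the worst case over this class of matrices. Uniform recovery is a different problem, and it separates matrices that the RIP treats alike.

Two questions remain. We have not optimized the logarithms in Section~\ref{sec:all} or in \eqref{eq:Mcond}. We also make no claim of optimality for the noise terms in \eqref{eq:main}; for random noise, a decoder that averages should do better than \eqref{eq:cobp}.

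\appendices

\section{Preparatory Lemmata}

The first lemma is Maurey's empirical method; see \cite{RV,FR}.

\begin{lemma}\label{lem:maurey}
Let $\bs A\in\R^{m\times N}$ have entries bounded by $2$. Every subset of $\{\bs A\bs v:\|\bs v\|_1\leq\rho\}$ contains a $\gamma$-net for $\|\cdot\|_\infty$ whose cardinality has logarithm at most $C(\rho/\gamma)^2\log(2m)\log(2N)$.
\end{lemma}
\begin{proof}
One point suffices if $\gamma\geq4\rho$. Otherwise, write $\bs v$ as the mean of a random vector that equals $0$ or $\pm\rho$ times a coordinate vector. Average $k=\lceil C(\rho/\gamma)^2\log(2m)\rceil$ independent copies. By Hoeffding's inequality, some realization $\tilde{\bs v}$ has $\|\bs A(\tilde{\bs v}-\bs v)\|_\infty\leq\gamma/2$. There are at most $(2N+1)^k$ possible averages. Pick one point of the subset in each of the resulting balls that meets it.
\end{proof}

The second lemma uses Dirac combs, the usual extremal vectors for uncertainty principles.

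\begin{lemma}\label{lem:comb}
Let $\bs\Phi$ be a Walsh matrix and $s\leq N$ a power of two. There are a partition of $[M]$ into $s$ possibly empty sets $I_\zeta$, linear isometries $\bs J_\zeta:\R^{N/s}\to\R^N$ that multiply support sizes by $s$, and vectors $\bs a_i\in\{\pm1\}^{N/s}$ with first entry $1$, such that
$$
(\bs\Phi\bs J_\zeta\bs v)_i=\sqrt s\,\scp{\bs a_i}{\bs v}\quad(i\in I_\zeta),\qquad(\bs\Phi\bs J_\zeta\bs v)_i=0\quad(i\notin I_\zeta).
$$
\end{lemma}
\begin{proof}
Index the columns by binary words $(j',j'')$, where $j'$ has length $\log_2s$. Row $i$ has entries $(-1)^{\beta_i'\cdot j'+\beta_i''\cdot j''}$ for some word $(\beta_i',\beta_i'')$. Take $I_\zeta=\{i:\beta_i'=\zeta\}$, $(\bs J_\zeta\bs v)_{(j',j'')}=s^{-1/2}(-1)^{\zeta\cdot j'}v_{j''}$ and $(\bs a_i)_{j''}=(-1)^{\beta_i''\cdot j''}$. Then sum over $j'$.
\end{proof}

We write $\bs c_\zeta$ for the image under $\bs J_\zeta$ of the first coordinate vector. It is an $s$-sparse unit vector, and $\bs\Phi\bs c_\zeta=\sqrt s\,\bs 1_{I_\zeta}$.

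\begin{lemma}\label{lem:info}
Let $1\leq k\leq d$ and $r>0$. Fix $k$ disjoint blocks of $n=\lfloor d/k\rfloor$ coordinates in $[d]$. Let $\bs v\in\R^d$ have one non-zero entry $\pm r/\sqrt k$ in each block and no others, with all positions and signs independent and uniform.
\begin{enumerate}
\item[(i)] Let $\bs a\neq0$ and $\rho=r\|\bs a\|/\sqrt d$. The bit obtained by comparing $\scp{\bs a}{\bs v}$ with a number $\theta$ has entropy at most $g(\theta/\rho)$, where $g(w)=C\min(1,|w|^{-3/2})$.
\item[(ii)] If an observation $Y$ has mutual information $\mathrm I(\bs v;Y)\leq\frac k{36}\log(ed/k)$, then every estimator of $\bs v$ from $Y$ has error at least $r/6$ with probability at least $1/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\E\scp{\bs a}{\bs v}^2\leq r^2\|\bs a\|^2/(kn)\leq2\rho^2$. Part (i) follows from Chebyshev's inequality, since an event of probability $p$ has entropy at most $Cp^{3/4}$.

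For (ii), note that $\log(ed/k)\leq3\log(2n)$. The blocks $\bs v^{(j)}$ are independent, so
$$
\sum_j\mathrm I(\bs v^{(j)};Y)\leq\mathrm I(\bs v;Y)\leq\tfrac k{12}\log(2n).
$$
At least half of the blocks therefore have $\mathrm I(\bs v^{(j)};Y)\leq\frac16\log(2n)$. Suppose a block could be guessed with probability at least $3/4$. By data processing, its information would be at least the relative entropy of Bernoulli$(\frac34)$ with respect to Bernoulli$(\frac1{2n})$. That number exceeds $\frac16\log(2n)$ for all $n\geq1$.

Round each block of the estimator to the nearest of its $2n$ possible values. By the above, the number of wrong blocks has mean at least $k/8$. It is at most $k$, so it is at least $k/16$ with probability at least $1/16$. Each wrong block contributes at least $r^2/(2k)$ to the squared error of the estimator.
\end{proof}

\section{Proof of Lemma~\ref{lem:scale}: ``One-Sided Sampling''}\label{app:scale}

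Call $\bs u\in\cl U$ \emph{admissible} if $u_i\leq\gamma_i$ whenever $\delta_i=1$. Thinning the $\delta_i$ only enlarges the admissible set, so we assume $\Pb(\delta_i=1)=p$. Indices with $\gamma_i>b$ play no role and are discarded. Let $(\delta_i')$ be an independent copy of $(\delta_i)$, and put
$$
W(\bs u)=\sum_{u_i>3\gamma_i}\gamma_i^2,\qquad W'(\bs u)=\sum_{u_i>3\gamma_i}\delta_i'\gamma_i^2,\qquad T=C_0E\log(2+p\Gamma/E).
$$
The constant $C_0$ is large, and in particular $T\geq4b^2$.

\emph{Symmetrization.} Suppose that, for a given $(\delta_i)$, some admissible $\bs u$ has $pW(\bs u)>2T$. Then $W'(\bs u)$ has mean $pW(\bs u)$ and variance at most $b^2pW(\bs u)$. By Chebyshev's inequality, $W'(\bs u)>T$ with conditional probability at least $1/2$. It is therefore enough to prove
\begin{equation}\label{eq:ghost}
\Pb\big(\exists\,\bs u\text{ admissible}:\ W'(\bs u)>T\big)\leq2e^{-t}.
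\end{equation}

Let $S=\{i:\delta_i\neq\delta_i'\}$. For admissible $\bs u$, every index that contributes to $W'(\bs u)$ has $\delta_i=0$ and $\delta_i'=1$, and so lies in $S$. Since $\E\exp(b^{-2}\sum_{i\in S}\gamma_i^2)\leq\exp(4p\Gamma/b^2)$, we have
\begin{equation}\label{eq:S}
\sum_{i\in S}\gamma_i^2\leq4p\Gamma+b^2t
\end{equation}
with probability at least $1-e^{-t}$.

\emph{A martingale over all records.} Condition on $S$. The $\delta_i$, $i\in S$, are then independent fair bits. Relabel $S$ as $1,\dots,n$ so that $\gamma_1\geq\dots\geq\gamma_n$. Take the functions $f_k$ of Definition~\ref{def:budget} for this list; they do not depend on the bits. For any word $\omega$, let $a_k(\omega)=1$ if $\omega_k=0$ and $f_k(\omega_1,\dots,\omega_{k-1})>2\gamma_k$, and let $a_k(\omega)=0$ otherwise. Put
$$
\rho=\frac E{2E+p\Gamma}\leq\frac12,\qquad\pi(0)=1-\rho,\qquad\pi(\pm1)=\rho/2,
$$
and define
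$$
Z_k=\sum_{\omega\in\{-1,0,1\}^k}\ \prod_{l\leq k}\pi(\omega_l)\big(1+a_l(\omega)(1-2\delta_l)\big).
$$
This is a non-negative martingale with $Z_0=1$. By the maximal inequality, $\max_kZ_k\leq e^t$ with conditional probability at least $1-e^{-t}$. Assume that this event and \eqref{eq:S} both hold.

\emph{Summation by parts.} Let $\omega$ be a record of an admissible $\bs u$, and write $a_l=a_l(\omega)$. If $a_l=1$, then $u_l>\gamma_l$, and hence $\delta_l=0$. Keeping only the term of $Z_k$ indexed by $(\omega_1,\dots,\omega_k)$ gives $\prod_{l\leq k}\pi(\omega_l)2^{a_l}\leq e^t$. Since $-\log(1-\rho)\leq2\rho$, we obtain
$$
\sum_{l\leq k}\big(a_l\log2-2\rho-|\omega_l|\log(2/\rho)\big)\leq t\qquad(1\leq k\leq n).
$$
Multiply by $\gamma_k^2-\gamma_{k+1}^2\geq0$, where $\gamma_{n+1}=0$, and sum over $k$. With \eqref{eq:S} and the budget, this gives
$$
\log2\,\sum_l\gamma_l^2a_l\ \leq\ b^2t+2\rho(4p\Gamma+b^2t)+D\log(2/\rho)\ \leq\ 10E+E\log(4+2p\Gamma/E).
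$$
Finally, $u_l>3\gamma_l$ implies that $\omega_l\neq0$ or $a_l=1$. Thus $W'(\bs u)\leq D+\sum_l\gamma_l^2a_l\leq T$. This proves \eqref{eq:ghost}. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Given the quantizers, $y_i$ is a function of the comparisons of $z_i$ with the thresholds of $\cl Q_i$. The entropy of $\bs y$ is therefore at most the sum of the entropies of all these bits. In both parts we draw $\bs x$ at random, independently of the quantizers. A lower bound on the average failure probability then holds for at least one value of $\bs x$.

\emph{Part (a).} Take $\bs x=\bs v$ from Lemma~\ref{lem:info}, with $d=N$ and $k=K$. Let $Y=(\bs y,\bs\xi)$ and $\rho_i=r\|\bs\varphi_i\|/\sqrt N$. Omitting zero rows,
$$
\mathrm I(\bs v;Y)\leq\sum_i\E\sum_{j\in\mathbb Z}g\Big(\frac{(j-\xi_i)\Delta}{\rho_i}\Big)=\sum_i\frac{\rho_i}\Delta\int_\R g\ \leq\ \frac{Cr\bar\mu M}\Delta .
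$$
For small $c$, Lemma~\ref{lem:info}(ii) applies.

\emph{Part (b).} Let $\ell=\lfloor\log_2K\rfloor$. For small $c$ we have $r\leq1/(2\ell^2)$. Let $\alpha$ be uniform on $[\frac14,\frac12]$, and put $F(w)=\E\,g((w-\alpha)/r)$. Then $F\leq Cr$ everywhere, and $F\leq Cr^{3/2}$ outside $[\frac18,1]$. For any real $\theta$, at most seven of the numbers $2^{-l/2}\theta$ lie in $[\frac18,1]$. Hence
$$
\sum_{l=0}^{\ell-1}F(2^{-l/2}\theta)\leq C(r+\ell r^{3/2})\leq Cr .
$$
Let $\Theta_i$ be the set of thresholds of $\cl Q_i$, which has fewer than $L$ elements. Average first over $l$, and then over the partition of Lemma~\ref{lem:comb}. This gives deterministic $s=2^l\leq K/2$ and $\zeta$ with
\begin{equation}\label{eq:avg}
\E\sum_{i\in I_\zeta}\ \sum_{\theta\in\Theta_i}F(\theta/\sqrt s)\leq\frac{CLMr}{s\ell}.
\end{equation}

Take $\bs v$ from Lemma~\ref{lem:info}, with $d=N/s$ and $k=\lfloor K/(2s)\rfloor\geq K/(4s)$. Let $\bs v$, $\alpha$ and the quantizers be independent, and set $\bs x=\alpha\bs c_\zeta+\bs J_\zeta\bs v$. This vector has at most $s(k+1)\leq K$ non-zero entries, and $\|\bs x\|\leq1$. Its measurements are $\sqrt s(\alpha+\scp{\bs a_i}{\bs v})$ on $I_\zeta$ and $0$ elsewhere.

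Let $Y$ consist of $\bs y$, $\alpha$ and the quantizers. By Lemma~\ref{lem:info}(i) with $\rho=r$, the information $\mathrm I(\bs v;Y)$ is at most the left side of \eqref{eq:avg}. Since $d/k\geq N/K$, this is at most $\frac k{36}\log(ed/k)$ for small $c$. The estimator $\bs J_\zeta^T(\hat{\bs x}-\alpha\bs c_\zeta)$ of $\bs v$ has error at most $\|\hat{\bs x}-\bs x\|$. Lemma~\ref{lem:info}(ii) concludes the proof. \qed

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}

We may assume $\tau\leq8\sqrt K$. Write $C_1$ for the constant in $\varepsilon$, and put $r=\min(\tau^2\varepsilon,\varepsilon^{1/3})$. Then
\begin{equation}\label{eq:r}
1/(LM)\leq r\leq1,\qquad r^3\geq\varepsilon\min(1,\tau^2r^2).
\end{equation}
Suppose that the conclusion fails for some $\bs x$. As in the proof of Theorem~\ref{thm:main}, there is $\bs h\in\cl C_K$ with $\|\bs h\|=r$ such that $\bs z+\bs u$ lies in the cell of $\bs z$, where $\bs z=\bs\Phi\bs x$ and $\bs u=\bs\Phi\bs h$.

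\emph{Choice of a scale.} Consider the numbers $\gamma=2^jr/16\leq\tau r$ with $j\geq0$. There are $J\leq C\Xi$ of them. The spread property gives
$$
\frac{r^2M}{64}\leq\frac{r^2M}{256}+\sum_\gamma4\gamma^2\,\#\{i:|u_i|\geq\gamma\}.
$$
So, for one of these $\gamma$, at least $n_\gamma=r^2M/(400J\gamma^2)$ indices have $|u_i|\geq\gamma$. By \eqref{eq:upper}, $\sum_i(1+|z_i|)^2\leq9M$. Hence at least $n_\gamma/2$ of these indices also satisfy
$$
1+|z_i|\leq w_\gamma:=\sqrt{18M/n_\gamma}=\sqrt{7200J}\,\gamma/r .
$$
Note that $w_\gamma\geq\gamma$.

\emph{Nets.} For each $\gamma$, fix $(\gamma/8)$-nets for $\|\cdot\|_\infty$ inside the set of all possible $\bs z$ and inside the set of all possible $\bs u$. By Lemma~\ref{lem:maurey}, the logarithms of their sizes can be taken to be at most $CK\Xi^2/\gamma^2$ and $CK\Xi^2r^2/\gamma^2$. For the first net, a volume argument on each support gives the alternative bound $K\log(CN\sqrt K/\gamma)\leq CK\Xi\leq CK\Xi\tau^2r^2/\gamma^2$. The number of pairs $(\bs z',\bs u')$ of net points is thus at most $e^{CH_\gamma}$, where
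$$
H_\gamma=K\Xi^2\min(1,\tau^2r^2)/\gamma^2\ \geq\ \Xi^2/64 .
$$
For such a pair, put $I=\{i:|u_i'|\geq7\gamma/8,\ 1+|z_i'|\leq2w_\gamma\}$. The pair that approximates $(\bs z,\bs u)$ has $\#I\geq n_\gamma/2$.

\emph{Tests.} Say that $i\in I$ \emph{cuts} the pair if $\cl Q_i$ takes different values at the two points
$$
z_i'+\tfrac\gamma4\sign u_i'\qquad\text{and}\qquad z_i'+\tfrac\gamma2\sign u_i' .
$$
For the approximating pair, both points lie strictly between $z_i$ and $z_i+u_i$. So no index cuts that pair.

Now fix any pair with $\#I\geq n_\gamma/2$. For $i\in I$, the two points lie in $[-6\sqrt K,6\sqrt K]$, and $\cl G'\geq1/(6\Lambda w_\gamma)$ between them. By \eqref{eq:sep}, the indices of $I$ cut independently, each with probability at least $\min(1,p)$, where $p=cLr\,\Xi^{-3/2}$. The set $I$ is not empty. So, whether or not $p\leq1$, the probability that no index cuts is at most
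$$
e^{-pn_\gamma/2}\leq\exp\big(-cLMr^3\,\Xi^{-5/2}\gamma^{-2}\big)\leq e^{-cC_1H_\gamma},
$$
where we used \eqref{eq:r}. For large $C_1$, the sum over all pairs and all $\gamma$ is at most $1/N$. \qed

\section{Proof of Corollary~\ref{cor:circ}: ``Partial Circulant Matrices''}\label{app:circ}

By \cite[Theorem 1.1]{KMR}, if $M\geq C\delta^{-2}s\log^2s\log^2N$, then $\bs\Phi/\sqrt M$ has the RIP of order $s$ with constant $\delta$, with probability at least $1-N^{-\log N\log^2s}$. Thus $\bs\Phi$ is a bounded RIP matrix with probability at least $1-1/N$. By Theorem~\ref{thm:all}, it remains to show that $\bs\Phi$ is $C\log^2(2N)$-spread outside a further event of probability $1/N$.

Let $\bs A$ be the full circulant matrix and $\bs\eta$ its generating sign vector. Let $\cl T=\{\bs v:\|\bs v\|\leq1,\ \|\bs v\|_1\leq4\sqrt K\}$. We have $\scp{\bs v}{\bs A\bs h}=\scp{\bs\eta}{\bs v\star\bs h}$, where $\star$ is circular correlation. Let $|\bs v|_{\cl F}$ be the largest modulus of the unnormalized discrete Fourier transform of $\bs v$. For vectors in $\cl T$, Parseval's identity gives
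$$
\|\bs v\star\bs h-\bs v'\star\bs h'\|\leq|\bs v-\bs v'|_{\cl F}+|\bs h-\bs h'|_{\cl F}.
$$
So the process $\scp{\bs v}{\bs A\bs h}$ on $\cl T\times\cl T$ is sub-Gaussian for the metric on the right.

In the norm $|\cdot|_{\cl F}$, the set $\cl T$ has radius at most $4\sqrt K$. Its metric entropy at scale $\gamma$ is at most $CK\gamma^{-2}\log^2(2N)$, by Lemma~\ref{lem:maurey} applied to the real and imaginary parts of the Fourier matrix. It is also at most $N\log(1+8\sqrt K/\gamma)$, by volume. Use the first bound for $\gamma\geq1/N$ and the second for $\gamma<1/N$. The tail form of Dudley's inequality \cite[Theorem 8.1.6]{Ver} then gives, with probability at least $1-1/N$,
$$
\sup_{\bs v,\bs h\in\cl T}\scp{\bs v}{\bs A\bs h}\leq\tau\sqrt K,\qquad\tau=C\log^2(2N).
$$
Let $\bs h\in\cl C_K$ be a unit vector. Taking $K$-sparse $\bs v$ shows that the $K$ largest entries of $\bs\Phi\bs h$ have energy at most $\tau^2K$. All other entries are then at most $\tau$ in magnitude. Therefore
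$$
\sum_i\min(|(\bs\Phi\bs h)_i|,\tau)^2\geq M/16-\tau^2K\geq M/64 ,
$$
as required. \qed

\section{Proof of Theorem~\ref{thm:alllower}}\label{app:alllower}

We move along a comb, which changes few measurements. The rest of the support is used to push these measurements away from their thresholds.

Let $\theta_i$ be the threshold of $\cl Q_i$, and let $r\leq1/4$ be the claimed distance. Put $k=\lfloor K/2\rfloor$, and let $s\in(K/4,K/2]$ be a power of two. In Lemma~\ref{lem:comb}, choose $\zeta$ with $\#I_\zeta\leq M/s$. By averaging over $\alpha\in[0,\frac14]$, there is an $\alpha$ for which
$$
I_0=\{i\in I_\zeta:\ |\alpha\sqrt s-\theta_i|\leq3r\sqrt s\}
$$
has at most $24rM/s$ elements. Put $\bs d=6r\sqrt s\,\bs 1_{I_0}$. Then
\begin{equation}\label{eq:d}
\|\bs d\|^2\leq864\,r^3M,\qquad|\alpha\sqrt s+d_i-\theta_i|\geq3r\sqrt s\quad(i\in I_\zeta).
\end{equation}

The rows of $\bs\Phi$ are distinct, hence orthogonal. So $\bs v=\bs\Phi^T\bs d/N$ satisfies $\bs\Phi\bs v=\bs d$, $\|\bs v\|^2=\|\bs d\|^2/N$ and $\|\bs v\|_1\leq\|\bs d\|$. We now make it sparse. If $\bs v=0$, put $\tilde{\bs v}=0$. Otherwise, draw an index $j$ with probability $|v_j|/\|\bs v\|_1$, and form the vector whose only non-zero entry is $\|\bs v\|_1\sign v_j$, in position $j$. Let $\tilde{\bs v}$ be the average of $k$ independent copies. It is $k$-sparse, its mean is $\bs v$, and
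$$
\E\|\tilde{\bs v}\|^2\leq\|\bs v\|^2+\|\bs v\|_1^2/k\leq2\|\bs d\|^2/k .
$$
By the inequalities of Markov and Hoeffding, with probability at least $1/4$,
$$
\|\tilde{\bs v}\|^2\leq8\|\bs d\|^2/k,\qquad\|\bs\Phi\tilde{\bs v}-\bs d\|_\infty^2\leq2\|\bs d\|^2\log(4M)/k .
$$
Fix such a realization, and take $c$ small. By \eqref{eq:d}, the condition $r\leq c(K/M)^{1/3}$ gives $\|\tilde{\bs v}\|\leq1/2$. The condition $r\leq cK^2/(M\log(4M))$ gives $\|\bs\Phi\tilde{\bs v}-\bs d\|_\infty\leq r\sqrt s$.

Set $\bs x=\alpha\bs c_\zeta+\tilde{\bs v}$ and $\bs x'=\bs x+r\bs c_\zeta$. Both vectors are $K$-sparse and have norm at most $1$, and their distance is $r$. Their measurements agree outside $I_\zeta$. For $i\in I_\zeta$ the measurements differ by $r\sqrt s$, while $|(\bs\Phi\bs x)_i-\theta_i|\geq2r\sqrt s$. Hence all the bits agree. \qed

\end{document}
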